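\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\XExt}{\mathsf{XExt}}
\newcommand{\LExt}{\mathsf{LXExt}}
\newcommand{\cK}{\mathsf K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\Dder}{\mathcal D_{\mathrm{der}}}
\newcommand{\Dout}{\mathcal D_{\mathrm{out}}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fin}{\mathfrak i}
\newcommand{\fr}{\mathfrak r}
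\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{The obstruction classes of Lie algebroid couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coupling of a Lie algebroid $A$ with a Lie algebra bundle comes from an extension exactly when its Mackenzie obstruction, a cohomology class of degree three, is zero. We determine which classes occur as obstructions, for every $A$ and all coefficients of finite rank. They are the sums of two cup products: one of three classes of degree one, and one of a class of degree one with a twisted first Chern class. For transitive $A$, couplings are treated as objects of a symmetric $2$-group, obtained by inverting the vertical maps of a product preserving opfibration. We deduce that Hochschild's description of the obstructions of Lie algebras remains true for crossed extensions of transitive Lie algebroids, but fails for couplings. We also show that a closed $3$-manifold carries an obstructed coupling if and only if its fundamental group is infinite.
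\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A$ be a Lie algebroid over a connected manifold $M$, and write $\Rep(A)$ for the additive category of its representations on vector bundles of finite rank. An extension
\[
0\longrightarrow L\longrightarrow A'\longrightarrow A\longrightarrow 0
\]
of $A$ by a Lie algebra bundle $L$ makes $A$ act on $L$ up to inner derivations. An outer action $\Xi$ of this kind is called a \emph{coupling}. It turns the centre $ZL$ into an object of $\Rep(A)$, and Mackenzie attached to it a class
\[
\Obs(\Xi)\in H^3(A;ZL)
\]
which is zero if and only if $\Xi$ comes from an extension (see \cite[\S7.2]{Mackenzie}). For $A=TM$, this is the obstruction to the existence of a transitive Lie algebroid with prescribed adjoint bundle and coupling. Given $V$ in $\Rep(A)$, the couplings with centre $V$ thus determine a subset
\[
\Obs(A;V)\subseteq H^3(A;V),
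\]
and the \emph{realization problem} asks what this subset is.

For groups, Eilenberg and Mac Lane \cite{EM} proved that every class is an obstruction. If no finiteness is required, crossed modules of Lie--Rinehart algebras likewise account for the whole third cohomology \cite{CLP}. Finite rank changes the answer. When $M$ is a point, Hochschild \cite{Ho1,Ho2} proved that the obstructions are the \emph{effaceable} classes, i.e.\ those which vanish after $V$ is embedded in a larger finite dimensional module.

For $A=TM$, the problem of computing and describing the obstructions is posed in \cite[\S2]{MN} and in \cite{Gasimov}. The class is known to vanish when $L$ is abelian and when $M$ is simply connected \cite{LMG}. Gasimov \cite{Gasimov} set out to carry Hochschild's theory over to this setting, and showed that $\Obs(TM;V)$ is a linear subspace, without identifying it.

Here we solve the problem for every Lie algebroid, transitive or not. Theorem~\ref{thm:main} says that $\Obs(A;V)$ consists exactly of the classes
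\[
\theta_1\cup\theta_2\cup\theta_3+\theta\cup\rho^*\omega .
\]
In this formula $\rho$ is the anchor, the classes $\theta_1,\theta_2,\theta_3,\theta$ have degree one and coefficients of finite rank, and $\omega$ is a twisted class of degree two on $M$ which becomes a linear combination of first Chern classes on a finite covering.

Our way of producing couplings follows an idea of Cigoli, Mantovani and Metere \cite{CMM}. They construct the third cohomology $2$-group of a group from an opfibration that preserves finite products, by inverting its vertical maps. Couplings are not stable under push forward, since the centre may grow. We therefore enlarge them to a class of crossed extensions, called \emph{linear}, which is stable under products and push forward. Theorem~\ref{thm:2group} shows that nothing new has been added once vertical maps are inverted. This reduces the realization of a class to that of its summands by linear crossed extensions. The opposite inclusion comes from a Chern--Weil formula for $\Obs(\Xi)$, adapted to a Levi decomposition of the automorphism group of the fibre of $L$.

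Several consequences are drawn in Section~\ref{sec:appl}. For transitive $A$, the effaceable classes are exactly the classes of crossed extensions (Theorem~\ref{thm:eff}). They need not be obstructions, already for the tangent bundle of a closed $5$-manifold (Example~\ref{ex:K3}), so that the literal analogue of Hochschild's theorem is false. We also find all finitely presented fundamental groups which force the obstruction to vanish (Corollary~\ref{cor:groups}), all closed $3$-manifolds which carry an obstructed coupling (Corollary~\ref{cor:three}), and the least dimension of an obstructed fibre (Example~\ref{ex:four}).

\bigskip

Everything is smooth and real, vector bundles have finite rank, and morphisms of Lie algebroids cover the identity of $M$. Categories are written in sans-serif type and Lie algebras in gothic type. The trivial line bundle is denoted by $\RR$. A cocycle and its class are often denoted by the same letter.

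\section{Preliminaries}\label{sec:prelim}

We start with the categorical result that we borrow, and then fix our conventions on Lie algebroids, for which the reference is \cite{Mackenzie}. A morphism is \emph{vertical} for a functor if it is sent to an identity.

\begin{Proposition}[{\cite[Proposition 4.6]{CMM}}]\label{prop:CMM}
Suppose that $\mathsf X$ has finite products, that $\mathsf B$ is additive, and that the opfibration $\Pi\colon\mathsf X\to\mathsf B$ strictly preserves finite products. Let $\mathsf Q$ be obtained from $\mathsf X$ by inverting the vertical morphisms. Then the induced functor $\mathsf Q\to\mathsf B$ is an opfibration, its fibres are symmetric $2$-groups, and its change-of-base functors are symmetric monoidal.
\end{Proposition}

The tensor product of two objects over $V$ is their Baer sum, i.e.\ the push forward of their product along the addition $V\oplus V\to V$.

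For a vector bundle $V$, let $\cD(V)$ be the transitive Lie algebroid whose sections are the first order operators on $V$ with scalar symbol. An \emph{$A$-connection} is an anchor preserving bundle map $\nabla\colon A\to\cD(V)$. Its curvature is $F(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$, and its covariant derivative $d^\nabla$ acts on
\[
C^n(A;V)=\Gamma(\textstyle\bigwedge^nA^*\otimes V).
\]
A representation is a flat $A$-connection, and then $H^n(A;V)$ is the cohomology of this complex. A flat bundle $T$ on $M$ is a representation of $A$ through the anchor, and there is a map $\rho^*\colon H^n(M;T)\to H^n(A;T)$.

Our cup products are induced by the evaluation $\Hom(W,V)\otimes W\to V$. A cocycle $\theta\in C^1(A;\Hom(W,V))$ defines a representation $V\oplus_\theta W$, with
\[
\nabla(v,w)=(\nabla v+\theta w,\nabla w).
\]
Every extension of $W$ by $V$ has this form, and its connecting homomorphism is $\theta\cup-$. Call a class \emph{effaceable} if it is killed by a fibrewise injective morphism of $\Rep(A)$. The long exact sequence gives, for $c\in H^3(A;V)$,
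\begin{equation}\label{eq:eff}
c\text{ is effaceable}\iff c=\theta\cup\omega\text{ for some }W,\ \theta\text{ and }\omega\in H^2(A;W).
\end{equation}
A cocycle $\omega\in C^2(A;W)$ defines a Lie algebroid $A_\omega=A\oplus W$, with
\[
[(a,w),(b,w')]=([a,b],\nabla_aw'-\nabla_bw+\omega(a,b)).
\]

A \emph{Lie algebra bundle} $L$ is a locally trivial bundle of Lie algebras. The operators which are derivations of its bracket form a transitive subalgebroid $\Dder(L)$ of $\cD(L)$, and we put $\Dout(L)=\Dder(L)/\ad L$. A \emph{coupling} is a morphism $\Xi\colon A\to\Dout(L)$. Lift it to a bundle map $\nabla\colon A\to\Dder(L)$, and write the curvature of $\nabla$ as $\ad\Lambda$, with $\Lambda\in C^2(A;L)$. Then $d^\nabla\Lambda$ is a cocycle with values in $ZL$, and
\[
\Obs(\Xi)=[d^\nabla\Lambda]\in H^3(A;ZL)
\]
does not depend on the choices \cite[\S7.2]{Mackenzie}. Other conventions change this class by a sign, which is immaterial here. We write $\Obs(A;V)$ for the set of all $\beta_*\Obs(\Xi)$, where $\Xi$ is a coupling of $A$ with some $L$ and $\beta\colon ZL\to V$ is an isomorphism of representations. Composition with a morphism $A\to A'$ sends couplings of $A'$ to couplings of $A$, and pulls back their obstructions.

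\begin{Definition}\label{def:toral}
Let $T$ be a flat bundle on $M$. A class $\omega\in H^2(M;T)$ is \emph{toral} if there is a connected finite covering $\gamma\colon M'\to M$ such that $\gamma^*T$ is a trivial flat bundle and
\[
\gamma^*\omega=c_1\otimes t_1+\dots+c_r\otimes t_r,
\]
where the $c_i\in H^2(M';\RR)$ are integral classes and the $t_i$ are parallel sections.
\end{Definition}

If $M$ is compact, the integral classes span $H^2(M';\RR)$. In that case the condition only says that $T$ has finite holonomy.

\section{Linear crossed extensions}\label{sec:xext}

In this section and the next one, $A$ is transitive. Morphisms of $\Rep(A)$ are then parallel for suitable ordinary connections, so they have constant rank. Similarly, a vector bundle with a fibrewise Lie bracket, on which a transitive Lie algebroid acts by derivations, is a Lie algebra bundle: parallel transport provides the local trivializations.

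A \emph{crossed extension} $E$ of $A$ is an exact sequence of vector bundles
\[
0\longrightarrow V\longrightarrow L\overset{\partial}{\longrightarrow}B\overset{p}{\longrightarrow}A\longrightarrow0
\]
in which $p$ is a morphism of Lie algebroids and $L$ is a Lie algebra bundle, with a representation of $B$ by derivations such that
\begin{itemize}
\item[i.] $\partial(b\cdot l)=[b,\partial l]$,
\item[ii.] $\partial l\cdot l'=[l,l']$.
\end{itemize}
It follows that $V$ is central in $L$ and is a representation of $A$. A morphism of crossed extensions is a pair of morphisms $L\to L'$, $B\to B'$ compatible with $\partial$, with $p$ and with the actions. We obtain a category $\XExt(A)$, with a functor to $\Rep(A)$ sending $E$ to $V$.

Choose a linear section $s$ of $p$, and $\Lambda\in C^2(A;L)$ such that
\[
\partial\Lambda(a,b)=[sa,sb]-s[a,b].
\]
Put $\nabla_al=sa\cdot l$. The cochain $d^\nabla\Lambda$ takes values in $V$ by the Bianchi identity, and it is closed because $d^\nabla d^\nabla\Lambda=[\Lambda,\Lambda]=0$. It does not change if $(s,\Lambda)$ is replaced by $(s+\partial\lambda,\Lambda+d^\nabla\lambda+\half[\lambda,\lambda])$, and another choice of $\Lambda$ for the same $s$ changes it by a coboundary. So there is a well defined class
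\[
\cl(E)=[d^\nabla\Lambda]\in H^3(A;V).
\]
The choices can be transported along a morphism $E\to E'$ over $\beta\colon V\to V'$, whence
\begin{equation}\label{eq:nat}
\cl(E')=\beta_*\cl(E).
\end{equation}

By ii., the action of $B$ descends to a coupling $\Xi_E$ of $A$ with $L$. By construction,
\begin{equation}\label{eq:clobs}
\text{the inclusion }V\to ZL\text{ sends }\cl(E)\text{ to }\Obs(\Xi_E).
\end{equation}
Conversely, a coupling $\Xi$ gives the crossed extension
\[
E_\Xi\colon\quad 0\to ZL\to L\xrightarrow{(0,\ad)}A\times_{\Dout(L)}\Dder(L)\to A\to0,
\]
whose class is $\Obs(\Xi)$. Here $\ker p=\ad L$ acts faithfully on $L$. We keep only the following part of this property.

\begin{Definition}
A crossed extension is \emph{linear} if $B$ has a representation $Y$ such that the induced map $\ker p\to\End(Y)$ is fibrewise injective. The linear crossed extensions form a full subcategory $\LExt(A)$ of $\XExt(A)$.
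\end{Definition}

\begin{Proposition}\label{prop:opf}
The category $\LExt(A)$ has finite products, and the functor $\Pi\colon\LExt(A)\to\Rep(A)$ is an opfibration which strictly preserves them.
\end{Proposition}

\begin{proof}
The terminal object has $L=0$ and $B=A$. The product of $E_1$ and $E_2$ is
\[
0\to V_1\oplus V_2\to L_1\oplus L_2\to B_1\times_AB_2\to A\to0.
\]
If $Y_i$ shows that $E_i$ is linear, then $Y_1\oplus Y_2$ shows that the product is linear.

Given $E$ and $\beta\colon V\to V'$, let $L'$ be the quotient of $V'\oplus L$ by the central, $B$-stable subbundle of the pairs $(-\beta v,v)$. Then $0\to V'\to L'\to B\to A\to0$ is a crossed extension $\beta_*E$. It is linear, because $p$ has not changed. A morphism $E\to E''$ over $\beta'\beta$, with component $f\colon L\to L''$, factors through exactly one morphism $\beta_*E\to E''$ over $\beta'$, given by $[v',l]\mapsto\beta'v'+fl$. Hence $E\to\beta_*E$ is cocartesian.
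\end{proof}

Our examples are obtained by splicing an extension of representations with an abelian extension, as is done for Lie algebras in \cite{Wagemann}. Given cocycles $\theta\in C^1(A;\Hom(W,V))$ and $\omega\in C^2(A;W)$, consider
\[
E(\theta,\omega)\colon\quad 0\to V\to V\oplus_\theta W\overset{\partial}{\to}A_\omega\to A\to0,\qquad\partial(v,w)=(0,w),
\]
where $V\oplus_\theta W$ is abelian and $A_\omega$ acts through $A$. With $sa=(a,0)$ and $\Lambda=(0,\omega)$, we find
\begin{equation}\label{eq:splice}
\cl E(\theta,\omega)=\theta\cup\omega.
\end{equation}

\begin{Proposition}\label{prop:gen}
The crossed extension $E(\theta,\omega)$ is linear in the following cases:
\begin{itemize}
\item[i.] $\omega=\theta_2\wedge\theta_3$, for cocycles $\theta_2\in C^1(A;\Hom(W',W))$ and $\theta_3\in C^1(A;W')$;
\item[ii.] $W=\gamma_*\RR$ for a finite covering $\gamma\colon M'\to M$, and $\omega=\rho^*\sigma$, where $\sigma$ is a closed $2$-form on $M'$ with integral class, regarded as a $W$-valued form on $M$.
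\end{itemize}
\end{Proposition}

\begin{proof}
It is enough to find a bundle $Y$ with an $A$-connection $\nabla^Y$, and a fibrewise injective map $\iota\colon W\to\End(Y)$, such that the curvature of $\nabla^Y$ is $\iota\omega$ and
\[
[\iota w,\iota w']=0,\qquad[\nabla^Y_a,\iota w]=\iota\nabla_aw.
\]
Indeed, $(a,w)\mapsto\nabla^Y_a+\iota w$ is then a representation of $A_\omega$.

In case i., take $Y=W\oplus W'\oplus\RR$ and $\nabla^Y=\nabla+N$, where
\[
N(w,w',r)=(\theta_2w',r\theta_3,0),
\]
and let $\iota$ identify $W$ with the block $\Hom(\RR,W)$. The curvature is $N\wedge N=\iota(\theta_2\wedge\theta_3)$. The products of $\iota w$ with $N$ and with $\iota w'$, in either order, are zero, and this gives the other two identities.

In case ii., choose a complex line bundle $\ell$ on $M'$ with a connection of curvature $2\pi i\sigma$. Take $Y=\gamma_*\ell$, with the $A$-connection induced through the anchor, and let $\iota w$ be multiplication by $2\pi iw$. The required identities hold on each sheet of the covering.
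\end{proof}

\section{The symmetric $2$-group $\cK(A,V)$}\label{sec:2group}

By Propositions~\ref{prop:CMM} and~\ref{prop:opf}, inverting the vertical morphisms of $\LExt(A)$ gives an opfibration over $\Rep(A)$ whose fibres are symmetric $2$-groups. We denote the fibre over $V$ by $\cK(A,V)$. The next result allows us to regard it as a $2$-group of couplings with centre $V$. The device of enlarging a kernel in order to cut down its centre goes back to \cite{EM,Ho1}; linearity is what allows us to do so in finite rank.

\begin{Theorem}\label{thm:2group}
Let $A$ be transitive. Every object of $\cK(A,V)$ is isomorphic to $E_\Xi$, for a coupling $\Xi$ with centre $V$. The class of a crossed extension defines a homomorphism
\[
\cl\colon\pi_0\cK(A,V)\to H^3(A;V),
\]
natural in $V$, whose image is $\Obs(A;V)$.
\end{Theorem}

\begin{proof}
Let $E$ be linear, and let $Y$ be a representation of $B$ which is faithful on $\ker p$. We may assume that $Y$ has the trivial representation $\RR$ as a direct summand. Form the Lie algebra bundle $J=\RR\varepsilon\oplus Y$, where $Y$ is abelian and $[\varepsilon,y]=y$. The algebroid $B$ acts on $J$ by derivations, killing the section $\varepsilon$, and $L$ acts through $\partial$. Put
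\[
L'=L\ltimes J,\qquad B'=B\ltimes J,\qquad\partial'=\partial\oplus1_J.
\]
Let $B$ act on $L'$ componentwise; it acts by derivations because $\partial$ is equivariant. Let $J$ act on $L'$ by inner derivations. Since $[b\cdot{},\ad j]=\ad(b\cdot j)$, these combine into a representation of $B'$. Condition i.\ holds because $\partial'$ is $B$-equivariant and preserves brackets. Condition ii.\ holds because $\partial l$ acts on both summands of $L'$ as $\ad l$ does. We get a crossed extension
\[
E'\colon\quad0\to V\to L'\to B'\to A\to0,
\]
and the inclusions form a vertical morphism $E\to E'$.

Suppose that $l+r\varepsilon+y$ is central in a fibre of $L'$. Its bracket with $\varepsilon$ gives $y=0$. Its bracket with the trivial summand of $Y$ gives $r=0$. Then $\partial l$ acts trivially on $Y$, so $\partial l=0$ and $l\in V$. Thus $ZL'=V$. For $\Xi=\Xi_{E'}$, the action of $B'$ on $L'$ now defines a vertical morphism $E'\to E_\Xi$. The composite $E\to E_\Xi$ is a vertical morphism of $\LExt(A)$, and so it is invertible in $\cK(A,V)$.

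By \eqref{eq:nat}, the assignment $E\mapsto(V,\cl E)$ is a functor to the category of elements of $H^3(A;-)$. It sends vertical morphisms to identities, so it factors through the category of fractions. Hence $\cl$ is well defined on $\pi_0\cK(A,V)$ and natural in $V$. Applying \eqref{eq:nat} to the projections gives $\cl(E_1\times E_2)=(\cl E_1,\cl E_2)$. Applying it to the addition of $V$ then shows that $\cl$ is a homomorphism. Its image is $\Obs(A;V)$ by the first assertion, since every $E_\Xi$ is linear.
\end{proof}

\section{The obstruction classes}\label{sec:main}

From now on $A$ is an arbitrary Lie algebroid. Before stating the main theorem, we compute the obstruction of a coupling $\Xi$ of $A$ with a bundle $L$, whose fibre $\fg$ has centre $\fz$.

We use the Levi decomposition $\Aut(\fg)=R\ltimes U$ of a real linear algebraic group (see \cite{Mostow}). Here $U$ is the unipotent radical, which is contractible, and $R$ is a reductive algebraic group with finitely many connected components. By an \emph{$R$-module} we mean a finite dimensional rational representation. Every $R$-module is semisimple, both over $R$ and over its Lie algebra $\fr$. Write
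\[
\fd=\Der(\fg)=\fr\oplus\fu,\qquad\fin=\ad\fg,
\]
and let $\fh$ be the image of $\fin$ in $\fd/\fu=\fr$. This is an $R$-stable ideal of a reductive Lie algebra. Hence $\fh=\ft\oplus\fs$, where $\ft$ is central in $\fr$, $\fs=[\fh,\fh]$ is semisimple, and both are $R$-stable. Choose $R$-stable complements $\fr'$ of $\fh$ in $\fr$, and $\fw$ of $\fin\cap\fu$ in $\fu$. Then $\fr'$ is an ideal of $\fr$, and
\begin{equation}\label{eq:dec}
\fd=\fin\oplus\fr'\oplus\fw.
\end{equation}
Let $e$ be the projection onto $\fin$, and $q=1-e$. Notice that $q$ maps $\fh\oplus\fu$ into $\fw$. The bracket $[\ ,\ ]_\fw=q[\ ,\ ]$ makes $\fw$ a nilpotent Lie algebra, isomorphic to $\fu/(\fin\cap\fu)$. Since $\fin$ kills $\fz$, this Lie algebra acts on $\fz$, and it does so by nilpotent operators. Finally, let $\varphi\colon\ft\to\fw$ be the restriction of $q$, and let $\tau\colon\fin\to\fg$ be an $R$-equivariant linear section of $\ad$.

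\begin{Lemma}\label{lem:struct}
With the notation above:
\begin{itemize}
\item[i.] $\fh$ acts trivially on $\fw$ and on $\fz$;
\item[ii.] $\varphi(\ft)$ is central in $(\fw,[\ ,\ ]_\fw)$ and acts trivially on $\fz$;
\item[iii.] $\fs\subseteq\fin$, and every $D\in\fw$ kills $\tau(\fs)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $[\fin,\fu]\subseteq\fin\cap\fu$, the ideal $\fin$ acts trivially on $X=\fz\oplus\fu/(\fin\cap\fu)$. So $h\in\fh$ acts on $X$ as $q(h)\in\fu$ does, and in particular nilpotently. By Engel's theorem, $\fh$ kills a nonzero vector in each simple $\fr$-submodule of $X$. As $\fh$ is an ideal, it kills the whole submodule, and therefore all of $X$. Then $q(\fh)$ kills $X$ too. This proves i.\ and ii.

For $h,h'\in\fh$, equivariance gives $q[h,h']=[h,qh']=0$, whence $\fs\subseteq\fin$. Let $D\in\fw$ and $h\in\fs$. Then $\ad(D\tau h)=[D,h]=0$, so $D\tau$ maps $\fs$ into $\fz$. This map is $\fs$-equivariant, because $D$ commutes with $\fs$. It vanishes, since $\fs=[\fs,\fs]$ and $\fs$ kills $\fz$.
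\end{proof}

As $U$ is contractible, the frame bundle of $L$ reduces to a principal $R$-bundle $P$. For an $R$-module $X$, write $\underline X=P\times_RX$; thus $L=\underline\fg$ and $ZL=\underline\fz$. Choose a connection on $P$. Pulling back along the anchor, we get covariant derivatives $d^0$ on all the spaces $C^*(A;\underline X)$, and a curvature $\Omega\in C^2(A;\underline\fr)$. We denote by $\Omega_\ft$ and $\Omega_\fs$ the components of $\Omega$ in $\ft$ and $\fs$, relative to $\fr=\ft\oplus\fs\oplus\fr'$.

The identity component $R^0$ acts trivially on $\ft$, so $T=\underline\ft$ is a flat bundle on $M$, which becomes trivial on a component $M'$ of the finite covering $P/R^0$. The $\ft$-component of the curvature of $P$ is closed, and defines a class $\omega_P\in H^2(M;T)$. The coordinates of its pullback to $M'$ are Chern--Weil classes of a principal $R^0$-bundle. They come from $H^2(BR^0;\RR)=H^2(BR^0;\ZZ)\otimes\RR$. Therefore
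\begin{equation}\label{eq:toral}
[\Omega_\ft]=\rho^*\omega_P,\quad\text{with }\omega_P\text{ toral.}
\end{equation}

A lift $\nabla$ of $\Xi$ differs from $d^0$ by an element of $C^1(A;\underline\fd)$, which we are free to modify by elements of $C^1(A;\underline\fin)$. By \eqref{eq:dec}, we can arrange that
\[
d^\nabla=d^0+\eta+\xi,\qquad\eta\in C^1(A;\underline{\fr'}),\quad\xi\in C^1(A;\underline\fw).
\]
Put $d'=d^0+\eta$. This operator is defined on every $C^*(A;\underline X)$, and all $R$-equivariant multilinear maps are parallel for it. The curvatures of $d'$ and of $\nabla$ are
\[
F'=\Omega+d^0\eta+\half[\eta,\eta],\qquad F=F'+d'\xi+\half[\xi,\xi].
\]
Since $\Xi$ is a coupling, $F$ has values in $\fin$. Reducing modulo $\fu$, we see that $F'$ has values in $\fh$. But $F'-\Omega$ has values in $\fr'$, so $F'=\Omega_\ft+\Omega_\fs$. The Bianchi identity $d'F'=0$ and the equations $qF=0$, $eF=F$ now read
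\begin{gather}
d'\Omega_\ft=0,\qquad d'\Omega_\fs=0,\qquad d'\xi=-\half[\xi,\xi]_\fw-\varphi(\Omega_\ft),\label{eq:MC}\\
F=e\bigl(\Omega_\ft+\half[\xi,\xi]\bigr)+\Omega_\fs.\label{eq:F}
\end{gather}

We encode \eqref{eq:MC} in a variant of the Weil algebra. Let
\[
\cW=\textstyle\bigwedge\fw^*\otimes S(\ft^*),
\]
with $\fw^*$ in degree one and $\ft^*$ in degree two. Let $x\in\cW^1\otimes\fw$ and $y\in\cW^2\otimes\ft$ be the tautological elements, and define a derivation $d$ of $\cW$ by
\[
dx=-\half[x,x]_\fw-\varphi(y),\qquad dy=0.
\]
We have $d^2=0$, by the Jacobi identity and Lemma~\ref{lem:struct}.ii. For every $R$-module $X$, the substitution $x\mapsto\xi$, $y\mapsto\Omega_\ft$ defines a map
\[
\chi\colon(\cW\otimes X)^R\to C^*(A;\underline X).
\]
It respects the products induced by equivariant pairings, and $\chi d=d'\chi$ by \eqref{eq:MC}.

Let $\fv=\fw/\varphi(\ft)$, a nilpotent Lie algebra. An \emph{admissible module} is an $R$-module $X$, killed by $\fh$, with an $R$-equivariant representation of $\fv$ by nilpotent operators. By Lemma~\ref{lem:struct}, $\fz$ is admissible. So is $\ft$, with the zero action of $\fv$. Admissible modules are closed under submodules, quotients, tensor products and $\Hom$. For such an $X$, the operator $d_X=d+x\cdot{}$ on $\cW\otimes X$ has square $-\varphi(y)\cdot{}=0$. Likewise $d'+\xi$ has curvature $F'-\varphi(\Omega_\ft)$, which acts as zero on $\underline X$. Thus $\underline X$ is a representation of $A$ and $\chi$ is a map of complexes. For $X=\fz$ this is the representation on $ZL$ defined by $\Xi$, and for $X=\ft$ it is the flat bundle $T$. The Chevalley--Eilenberg complex $C^*(\fv;X)=\bigwedge\fv^*\otimes X$ is a subcomplex of $(\cW\otimes X,d_X)$.

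\begin{Proposition}\label{prop:formula}
There are $R$-invariant cocycles $k\in C^3(\fv;\fz)$ and $m\in C^1(\fv;\Hom(\ft,\fz))$, independent of $A$, $L$ and $\Xi$, such that
\[
\Obs(\Xi)=[\chi(k)]+[\chi(m)]\cup\rho^*\omega_P.
\]
\end{Proposition}

\begin{proof}
We first express $\Obs(\Xi)$ by a cocycle of $(\cW\otimes\fz)^R$. With brackets taken in $\fd$, put
\[
F_0=y+dx+\half[x,x]=e\bigl(y+\half[x,x]\bigr),
\]
\[
\Lambda_0=\tau F_0,\qquad O=d\Lambda_0+x\cdot\Lambda_0.
\]
These elements are $R$-invariant. The Bianchi identity for $dx+\half[x,x]$ gives
\[
\ad O=dF_0+[x,F_0]=dy+[x,y]=0,
\]
where we used $[\fw,\ft]=0$. So $O\in(\cW^3\otimes\fz)^R$. Moreover,
\[
d_\fz O=(F_0-y)\cdot\Lambda_0=[\Lambda_0,\Lambda_0]-y\cdot\Lambda_0=0.
\]
Here the first term vanishes because $\Lambda_0$ has even degree. The second one vanishes because $\Lambda_0$ is invariant and $\ft$ acts trivially on $\cW$, so that $\Lambda_0$ has its coefficients in the subspace of $\fg$ killed by $\ft$.

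By \eqref{eq:F}, the obstruction can be computed with $\Lambda=\tau F=\chi(\Lambda_0)+\tau\Omega_\fs$. Using \eqref{eq:MC} and Lemma~\ref{lem:struct}.iii, we obtain
\begin{equation}\label{eq:O}
d^\nabla\Lambda=\chi(O)+\tau(d'\Omega_\fs)+\xi\cdot\tau\Omega_\fs=\chi(O).
\end{equation}

It remains to simplify $O$ by a coboundary. This is a low degree version of Cartan's comparison of equivariant and basic cohomology (see \cite[Chapter 5]{GS}). Write $O=k+m$, where $k\in C^3(\fw;\fz)$ and $m$ is a linear family of cochains $m_h\in C^1(\fw;\fz)$, indexed by $h\in\ft$. If $\delta$ is the Chevalley--Eilenberg differential of $\fw$, the equation $d_\fz O=0$ splits into
\begin{equation}\label{eq:three}
\delta k=0,\qquad\delta m_h=k(\varphi h,-,-),\qquad m_h(\varphi h')+m_{h'}(\varphi h)=0.
\end{equation}
Choose $R$-stable decompositions $\ft=\ker\varphi\oplus\ft_1$ and $\fw=\varphi(\ft_1)\oplus\fw_1$. By the last equation in \eqref{eq:three}, there is a unique alternating form $b\in C^2(\fw;\fz)$ which vanishes on $\fw_1\times\fw_1$ and satisfies $b(\varphi h,-)=m_h$ for $h\in\ft_1$. It is $R$-invariant. Adding $d_\fz b$ to $O$ replaces $m_h$ by $m_h-b(\varphi h,-)$, and does not change the class of $\chi(O)$. So we may assume that $m_h=0$ for $h\in\ft_1$.

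Now $\varphi(\ft_1)=\varphi(\ft)$. The second equation in \eqref{eq:three}, for $h\in\ft_1$, shows that $k$ descends to $\fv$. It then gives $\delta m_h=0$ for all $h\in\ft$. The third equation, for $h'\in\ft_1$, shows that every $m_h$ descends to $\fv$. Regarding $m$ as a cocycle with values in $\Hom(\ft,\fz)$, we have $\chi(O)=\chi(k)+\chi(m)\wedge\Omega_\ft$, and we conclude by \eqref{eq:toral}.
\end{proof}

We can now solve the realization problem.

\begin{Theorem}\label{thm:main}
Let $A$ be a Lie algebroid over a connected manifold $M$, with anchor $\rho$, and let $V$ be a representation of $A$. A class $c\in H^3(A;V)$ is the obstruction of a coupling with centre $V$ if and only if
\begin{equation}\label{eq:main}
c=\theta_1\cup\theta_2\cup\theta_3+\theta\cup\rho^*\omega
\end{equation}
for some representations $W_1,W_2$ of $A$, some flat bundle $T$ on $M$, some toral class $\omega\in H^2(M;T)$, and some classes
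\begin{align*}
\theta_1&\in H^1(A;\Hom(W_1,V)),&\theta_2&\in H^1(A;\Hom(W_2,W_1)),\\
\theta_3&\in H^1(A;W_2),&\theta&\in H^1(A;\Hom(T,V)).
\end{align*}
\end{Theorem}

\begin{proof}
Let $c=\Obs(\Xi)$, and take $k$ and $m$ as in Proposition~\ref{prop:formula}. Two applications of Lemma~\ref{lem:shift} below show that $k$ is cohomologous, in $C^*(\fv;\fz)^R$, to a product of three invariant $1$-cocycles with admissible coefficients $\Hom(X_1,\fz)$, $\Hom(X_2,X_1)$ and $X_2$. Since $\chi$ respects differentials and products, $c$ has the form \eqref{eq:main}, with $W_i=\underline{X_i}$, $\theta=[\chi(m)]$ and $\omega=\omega_P$.

Conversely, let $c$ be as in \eqref{eq:main}, and suppose first that $A$ is transitive. By Theorem~\ref{thm:2group}, it suffices to write $c$ as a sum of classes of linear crossed extensions. The first summand is such a class, by \eqref{eq:splice} and Proposition~\ref{prop:gen}.i. For the second one, take $\gamma$, $c_i$ and $t_i$ as in Definition~\ref{def:toral}, and let $n$ be the degree of $\gamma$. Represent $c_i$ by a closed form $\sigma_i$, regarded as a form on $M$ with values in $W=\gamma_*\RR$. Define morphisms of flat bundles $f_i\colon W\to T$ by
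\[
f_i(w)(z)=\frac1n\sum_{\gamma(z')=z}w(z')\,t_i(z').
\]
Averaging over the sheets is a left inverse of $\gamma^*$, so $\omega=\sum_i(f_i)_*[\sigma_i]$. Hence
\[
\theta\cup\rho^*\omega=\sum_i(\theta\circ f_i)\cup\rho^*[\sigma_i],
\]
and each term is covered by Proposition~\ref{prop:gen}.ii.

For a general $A$, we pull $c$ back from a transitive Lie algebroid. Put
\begin{gather*}
A_0=\cD(V)\times_{TM}\cD(W_1)\times_{TM}\cD(W_2),\\
H=\Hom(W_1,V)\oplus\Hom(W_2,W_1)\oplus W_2\oplus\Hom(T,V).
\end{gather*}
The transitive Lie algebroid $A_0$ acts on $V$, $W_1$ and $W_2$, and through its anchor on $T$. So it acts on $H$, and we can form $A'=A_0\ltimes H$, with $H$ abelian. The projection $A'\to H$ is a $1$-cocycle. Its four components, together with $\omega$, define by \eqref{eq:main} a class $c'\in H^3(A';V)$. By the transitive case, $c'$ is the obstruction of a coupling $\Xi'$ with centre $V$. The given representations of $A$ define a morphism $A\to A_0$, and cocycles representing $\theta_1,\theta_2,\theta_3,\theta$ lift it to a morphism $f\colon A\to A'$ with $f^*c'=c$. Then $c=\Obs(\Xi'\circ f)$.
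\end{proof}

The remaining lemma is an equivariant form of Hochschild's effacement argument for nilpotent Lie algebras (compare \cite{Ho2}).

\begin{Lemma}\label{lem:shift}
Let $X$ be admissible, and let $f\in C^n(\fv;X)^R$ be a cocycle, with $n\geq1$. There are an admissible module $Y$ and invariant cocycles $\vartheta\in C^1(\fv;\Hom(Y,X))$ and $g\in C^{n-1}(\fv;Y)$ such that $f-\vartheta\wedge g$ is the coboundary of an invariant cochain.
\end{Lemma}

\begin{proof}
Let $N$ be the unipotent group with Lie algebra $\fv$, identified with $\fv$ by the exponential map, and let $\mathcal O$ be its algebra of polynomial functions. The algebraic group $R\ltimes N$ acts rationally on $\mathcal O$, with $R$ acting by automorphisms and $N$ by right translations. The ideal $\fh$ acts trivially, since it kills $\fv$. So $\mathcal O$ is a directed union of admissible modules containing the constants.

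The complex $C^*(\fv;\mathcal O\otimes X)$ consists of the polynomial forms on $N$ with values in $X$, with the de Rham differential twisted by the left Maurer--Cartan form. The representation $N\to\mathrm{GL}(X)$ and its pointwise inverse are polynomial, and multiplication by it removes the twist. By the polynomial Poincar\'e lemma, the complex is exact in positive degrees.

Thus $f$ becomes a coboundary $\delta g'$ with coefficients in some admissible submodule $X'\subseteq\mathcal O\otimes X$ containing $X=1\otimes X$. By semisimplicity we may take $g'$ invariant, and write $X'=X\oplus Y$ as $R$-modules, where $Y=X'/X$. The off-diagonal block of the action of $\fv$ on $X'$ is an invariant cocycle $\vartheta$. If $g'=(g'',g)$, the two components of the equation $\delta g'=f$ are $\delta g''+\vartheta\wedge g=f$ and $\delta g=0$.
\end{proof}

\section{Effaceable classes and tangent bundles}\label{sec:appl}

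Let us compare Theorem~\ref{thm:main} with Hochschild's theorem. His criterion survives, provided that couplings are replaced by arbitrary crossed extensions.

\begin{Theorem}\label{thm:eff}
For every Lie algebroid $A$, all obstruction classes are effaceable. If $A$ is transitive, an element of $H^3(A;V)$ is effaceable if and only if it is the class of a crossed extension.
\end{Theorem}

\begin{proof}
The class \eqref{eq:main} is the cup product of $(\theta_1,\theta)$ with
\[
(\theta_2\cup\theta_3,\rho^*\omega)\in H^2(A;W_1\oplus T),
\]
so it is effaceable by \eqref{eq:eff}. Let $A$ be transitive. By \eqref{eq:clobs}, the class of a crossed extension becomes an obstruction after an embedding of the coefficients. It therefore vanishes after a second embedding. The converse follows from \eqref{eq:eff} and \eqref{eq:splice}.
\end{proof}

For couplings, on the other hand, effaceability is not sufficient.

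\begin{Example}\label{ex:K3}
Let $C$ be an elliptic curve and let $S$ be the Kummer surface of $C\times C$. It is simply connected, and
\[
H^2(S;\RR)=H^2(C\times C;\RR)\oplus\RR^{16}.
\]
The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ induces a diffeomorphism $f$ of $S$. On the second summand, $f^*$ permutes a basis. On the first one, its eigenvalues are $\lambda,1,1,1,1,\lambda^{-1}$, where $\lambda=\bigl((3+\sqrt5)/2\bigr)^2$. Let $M\to S^1$ be the mapping torus of $f$, and let $\theta$ be the pullback of the generator of $H^1(S^1;\RR)$. Let $V$ be the flat line bundle, of holonomy $\lambda^{\pm1}$, for which the Wang sequence reads
\[
H^2(M;V)\longrightarrow H^2(S;\RR)\xrightarrow{\lambda^{-1}f^*-1}H^2(S;\RR)\overset{\Delta}{\longrightarrow}H^3(M;V).
\]
An eigenvector for $\lambda$ is the restriction of some $\omega\in H^2(M;V)$. It is not in the image of $\lambda^{-1}f^*-1$, since $\lambda$ is a simple eigenvalue. Hence $\theta\cup\omega=\pm\Delta(\omega|_S)$ is a nonzero effaceable class.

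However, $\Obs(TM;V)=0$. Indeed $\pi_1(M)=\ZZ$, so all flat bundles and all classes of degree one are pulled back from $S^1$. The first summand in \eqref{eq:main} is therefore zero. If $T$ has finite holonomy, the holonomy of $\Hom(T,V)$ has no eigenvalue of modulus one. Then $H^1(M;\Hom(T,V))=0$, and the second summand is zero as well.
\end{Example}

By a \emph{coupling on $M$} we mean a coupling of $TM$. It is \emph{obstructed} if it does not come from a transitive Lie algebroid. The vanishing theorem of \cite{LMG} for simply connected manifolds has the following sharp extension.

\begin{Corollary}\label{cor:groups}
For a finitely presented group $\Gamma$, the following are equivalent:
\begin{itemize}
\item[i.] no manifold with fundamental group $\Gamma$ carries an obstructed coupling;
\item[ii.] every finite dimensional real representation of $\Gamma$ is semisimple.
\end{itemize}
\end{Corollary}

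\begin{proof}
Condition ii.\ says that $H^1(\Gamma;V)=0$ for every finite dimensional $V$. Since $H^1(M;V)=H^1(\pi_1(M);V)$, it forces both summands of \eqref{eq:main} to vanish. If it fails, take a closed manifold $M_0$ with fundamental group $\Gamma$, and a nonzero class $\theta\in H^1(M_0;V)$. On $M_0\times S^2$, the product of $\theta$ with the generator of $H^2(S^2;\RR)$ is nonzero, and it is an obstruction by Theorem~\ref{thm:main}.
\end{proof}

For the next result we use that a closed $3$-manifold with infinite fundamental group has a finite covering with positive first Betti number. This is a consequence of geometrization and of Agol's theorem \cite{Agol}; see \cite{AFW}.

\begin{Corollary}\label{cor:three}
A closed connected $3$-manifold $M$ carries an obstructed coupling if and only if $\pi_1(M)$ is infinite. In that case, if $V$ is the orientation line bundle, every class in $H^3(M;V)\cong\RR$ is an obstruction.
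\end{Corollary}

\begin{proof}
Finite groups satisfy condition ii.\ of Corollary~\ref{cor:groups}. If $\pi_1(M)$ is infinite, choose an oriented finite Galois covering $\gamma\colon M'\to M$ with $b_1(M')>0$. By Poincar\'e duality, there are a closed $1$-form $\vartheta$ and a closed $2$-form $\sigma$ with integral class such that $\int_{M'}\vartheta\wedge\sigma$ has any prescribed value. Put $T=\gamma_*\RR$. Then $\sigma$ defines a class $\omega\in H^2(M;T)$. It is toral, since the components of $\gamma^*\omega$ are the translates of $[\sigma]$ by the deck transformations. The orientation trivializes $\gamma^*V$, and multiplication by $\vartheta$ followed by summation over the sheets defines $\theta\in H^1(M;\Hom(T,V))$. We have $\int_M\theta\cup\omega=\int_{M'}\vartheta\wedge\sigma$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{Remark}\label{rem:fibres}
Proposition~\ref{prop:formula} also gives vanishing results which depend only on the fibre. If $\fv=0$, and in particular if $\fu\subseteq\ad\fg$, then every coupling with fibre $\fg$ has zero obstruction, for every $A$. This covers the reductive Lie algebras, for which $\fu=0$, and the Heisenberg algebras, for which $\fu=\ad\fg$.
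\end{Remark}

Obstructed couplings on the torus $\RR^3/\ZZ^3$ can already be deduced from Hochschild's theorem for the abelian Lie algebra $\RR^3$; they illustrate the first summand of \eqref{eq:main}. The second summand has no counterpart over a point, and it produces an obstructed fibre of the least possible dimension.

\begin{Example}\label{ex:four}
Let $M=S^1\times S^2$, with angular form $\theta$. Let $\ell$ be the pullback of the Hopf line bundle, with a unitary connection of curvature $i\sigma$. Put $L=\RR z\oplus\RR h\oplus\ell$, where $z$ is central, $\ell$ is abelian, and $[h,v]=iv$ for $v\in\ell$. Extend the connection of $\ell$ by
\[
\nabla z=0,\qquad\nabla h=\theta\otimes z.
\]
This is a connection by derivations, with curvature $\ad(\sigma\otimes h)$. So it defines a coupling with centre $\RR z$, whose obstruction is
\[
[d^\nabla(\sigma\otimes h)]=[\sigma\wedge\theta]\otimes z\neq0.
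\]
The fibre is the $4$-dimensional Lie algebra $\RR\oplus\mathfrak e(2)$. In particular, the obstruction need not vanish when the fibre is the direct sum of its centre and a centreless ideal (compare \cite{MN}).

No fibre of smaller dimension is obstructed. A Lie algebra of dimension at most three with nonzero centre is abelian, or Heisenberg, or $\RR\oplus\mathfrak{aff}(1)$. The first two cases fall under Remark~\ref{rem:fibres}. In the last one, $R=(\RR^\times)^2$ and $\dim\fw=1$. The bundle $P$ then reduces to a finite group, so we can choose its connection with $\Omega=0$. Since $\bigwedge^3\fw^*=0$, the cocycle $\chi(O)$ of \eqref{eq:O} is zero.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, The virtual Haken conjecture (with an appendix by I.~Agol, D.~Groves and J.~Manning), \emph{Doc. Math.} 18 (2013), 1045--1087.

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-Manifold Groups}, European Mathematical Society, 2015.

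\bibitem{CLP} J.~M.~Casas, M.~Ladra and T.~Pirashvili, Crossed modules for Lie--Rinehart algebras, \emph{J. Algebra} 274 (2004), 192--201.

\bibitem{CMM} A.~S.~Cigoli, S.~Mantovani and G.~Metere, The third cohomology $2$-group, arXiv preprint, June 2023.

\bibitem{EM} S.~Eilenberg and S.~Mac Lane, Cohomology theory in abstract groups. II. Group extensions with a non-abelian kernel, \emph{Ann. of Math.} 48 (1947), 326--341.

\bibitem{Gasimov} V.~A.~Gasimov, Hochshild's method for describing the Mackenzie obstruction for construction of transitive Lie algebroid, arXiv:1903.12429.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Supersymmetry and Equivariant de Rham Theory}, Springer, 1999.

\bibitem{Ho1} G.~Hochschild, Lie algebra kernels and cohomology, \emph{Amer. J. Math.} 76 (1954), 698--716.

\bibitem{Ho2} G.~Hochschild, Cohomology classes of finite type and finite dimensional kernels for Lie algebras, \emph{Amer. J. Math.} 76 (1954), 763--778.

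\bibitem{LMG} X.~Li, A.~S.~Mishchenko and V.~Gasimov, Mackenzie obstruction for the existence of a transitive Lie algebroid, \emph{Russ. J. Math. Phys.} 21 (2014), 544--548.

\bibitem{Mackenzie} K.~C.~H.~Mackenzie, \emph{General Theory of Lie Groupoids and Lie Algebroids}, London Math. Soc. Lecture Note Ser. 213, Cambridge University Press, 2005.

\bibitem{MN} A.~S.~Mishchenko and L.~Nguyen, Some results on the Mackenzie obstruction for transitive Lie algebroids, arXiv:1708.02784.

\bibitem{Mostow} G.~D.~Mostow, Fully reducible subgroups of algebraic groups, \emph{Amer. J. Math.} 78 (1956), 200--221.

\bibitem{Wagemann} F.~Wagemann, On Lie algebra crossed modules, \emph{Comm. Algebra} 34 (2006), 1699--1722.

\end{thebibliography}

\end{document}
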